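# Smooth realization of differential equations with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equations with state-dependent delay generate semiflows that are in general only $C^1$, however smooth their coefficients are. We prove that this loss of smoothness is absent from their long-time dynamics. For ordinary and semilinear parabolic equations with smooth coefficients, we construct a $C^\infty$ equation with fading memory that has exactly the same entire solutions within any prescribed Lipschitz bound. The linearizations agree down to any prescribed exponential rate. For the dissipative parabolic equations studied by Rezounenko, with smooth coefficients, the bounded entire solutions form the global attractor of a semiflow of $C^\infty$ maps on a Hilbert space. We also obtain $C^k$ center manifolds and $C^k$ Poincaré maps for every finite $k$.

## 1. Introduction

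We study
$$u'(t)+Au(t)=F(u_t),\qquad u_t(\theta)=u(t+\theta),\quad -r\le\theta\le0, \tag{1}$$
where $r>0$, $A$ is a matrix or a sectorial operator, and $F$ contains state-dependent delays. Our starting point is the equation of Rezounenko [R],
$$\partial_tu+Au+du=b\big(Bu(t-\eta(u_t))\big). \tag{2}$$
The basic difficulty is that the evaluation $\varphi\mapsto\varphi(-\eta(\varphi))$ loses one derivative of $\varphi$ each time it is differentiated.

### Previous results

Rezounenko [R] constructed a continuous semiflow and a global attractor for (2) in a metric space. Chueshov and Rezounenko [CR] proved that such attractors are finite-dimensional. Walther [W] obtained $C^1$ solution operators on a *solution manifold* for ordinary equations, and Krisztin and Rezounenko [KR] did so for parabolic equations. DiPaulo [D] recently straightened the solution manifold globally by a $C^1$ diffeomorphism.

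In this framework $C^1$ is optimal. Krisztin and Walther [KW] showed that neither the solution manifold nor local stable manifolds need be $C^2$. They proposed mollifying the evaluation map, which improves smoothness but only approximates the equation.

For ordinary equations, higher smoothness is known for particular objects, notably unstable manifolds of equilibria [K1] and periodic boundary value problems [S1]. Center manifolds are known to be $C^1$ [HKWW, K2, St]. Krisztin announced higher smoothness of center manifolds in a 2006 conference lecture, but I know of no published proof. Sieber [S2] lists it as open and identifies it as the missing step in justifying the normal forms used in numerical bifurcation analysis. The regularity of semiflows and invariant manifolds is still listed among the basic open questions in [BBCCL].

### What is new

* **Theorem 1** gives an exact smooth model of (1), covering all entire solutions within a prescribed Lipschitz bound at once. It needs no smallness, spectral gap, monotonicity of the delayed argument, or positive lower bound on the delays.
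* **Theorem 2** realizes the whole global attractor of equations such as (2).
* **Theorem 3** gives $C^k$ center manifolds for ordinary and parabolic equations.
* **Corollary 4** gives a $C^k$ finite-dimensional reduction near periodic orbits.

The idea is that a solution equals a mollification of itself plus a small integral operator applied to $F(u_t)$. We substitute this identity into itself infinitely often, using finer mollifiers on longer parts of the past. After $n$ substitutions, derivatives cost a factor $C^n$, while the small operators gain $2^{-n(n+1)/2}$. The limit is a smooth map that reproduces true solutions exactly.

Recovering a trajectory from its coarse part is the idea behind determining forms [FJKT, KKZ] and the reduction in [S1]. We also use two classical devices: proving smoothness from uniform convergence and derivative bounds [He, Ch. 6], and constructing center manifolds in scales of weighted spaces [VG].

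## 2. Setting and results

Let $A$ be sectorial in a Banach space $Y$. Put $T(t)=e^{-tA}$, and let $X=Y^\alpha$, $0\le\alpha<1$, be a fractional power space [He]. For some $M\ge1$, all $m\ge0$ and $0<t\le1$,
$$\|T^{(m)}(t)\|_{X\to X}\le M^{m+1}m!\,t^{-m},\qquad \|T(t)\|_{Y\to X}\le Mt^{-\alpha}. \tag{3}$$
Ordinary equations are the case $X=Y=\mathbb R^n$.

We assume throughout that there is a bounded $C^\infty$ map $\chi:X\to X$, with all derivatives bounded, such that $\chi(x)=x$ for $\|x\|\le1$. A radial cutoff gives such a map in Hilbert spaces and in $L^p$ with $p$ even. A pointwise cutoff gives one in $C(\overline\Omega)$ and $C_0(\Omega)$.

Write $\mathcal C^l(J)=C^l(J;X)$ and $\mathcal C^l=\mathcal C^l([-r,0])$. The norm $\|u\|_l$ is the largest supremum norm of the derivatives of order at most $l$ on the domain of $u$. For Lipschitz $u$ we put $\|u\|_1=\max(\|u\|_0,\operatorname{Lip}u)$.

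**Definition.** A map $F$ from $\mathcal C^1$ to a Banach space is *tame* if, for each $j\ge1$, its restriction to $\mathcal C^j$ is of class $C^j$ and
$$\|D^jF(\varphi)[v_1,\dots,v_j]\|\le C_{j,R}\sum_{i_0+\dots+i_j=j-1}(1+\|\varphi\|_{i_0+1})\,\|v_1\|_{i_1}\cdots\|v_j\|_{i_j} \tag{4}$$
whenever $\|\varphi\|_1\le R$.

**We assume that $F:\mathcal C^1\to Y$ is tame.** Section 3 verifies this for multiple, nested and threshold delays with smooth coefficients.

By (4) with $j=1$, $F$ is Lipschitz for $\|\cdot\|_0$ on each ball of $\mathcal C^1$. Hence $F$ extends to Lipschitz segments, and $DF(\varphi)$ extends to $\mathcal C^0$. Solutions are understood in the mild sense. They are *ancient* if defined on $(-\infty,0]$ and *entire* if defined on $\mathbb R$.

The full history of $u$ is $u^t(\theta)=u(t+\theta)$, $\theta<0$. Let $L^2_\gamma$ be the space of $X$-valued histories with
$$\|\varphi\|_{L^2_\gamma}^2=\int_{-\infty}^0e^{2\gamma\theta}\|\varphi(\theta)\|^2\,d\theta<\infty .$$

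**Theorem 1 (smooth realization).** *Fix $R\ge1$, $\gamma>0$ and $k\in\{2,3,\dots,\infty\}$. There are a Banach space of histories $\mathcal B\supset L^2_\gamma$ and a map $Z:\mathcal B\to\mathcal C^\infty$ with the following properties. The space $\mathcal B$ is Hilbert if $X$ is, and equals $L^2_\gamma$ if $k=\infty$. The map $Z$ is $C^k$ into every $\mathcal C^l$, and $G=F\circ Z$ is $C^k$ and bounded, with bounded derivatives. For the equation*
$$u'(t)+Au(t)=G(u^t) \tag{5}$$
*the following statements hold.*

**(a) Smoothness.** *Equation (5) generates a global continuous semiflow $\Phi$ on $H=X\times\mathcal B$, with states $(u(t),u^t)$. Every $\Phi_t$ is $C^k$. If $k<\infty$, then $(t,U)\mapsto\Phi_t(U)$ is jointly $C^k$ for $t$ larger than a constant $t_k$. The maps $\Phi_t$ and $D\Phi_t(U)$ are injective. If $A$ has compact resolvent and $t>0$, each is a compact perturbation of a linear map of norm at most $e^{-\gamma t}$.*

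**(b) Same solutions.** *A function $u:(-\infty,0]\to X$ with $\|u\|_1\le R$ solves (1) if and only if it solves (5). In that case $u_t=Z(u^t)$ for all $t\le0$, and so $u$ is $C^\infty$.*

**(c) Same linearization.** *Along such a solution, the variational equations of (1) and (5) have the same ancient solutions of growth $O(e^{\beta|t|})$, for every $\beta<\gamma$.*

**(d) No spurious nearby dynamics.** *Let $R'<R$, and let $\mathcal K\subset H$ consist of the states of ancient solutions of (1) with $\|u\|_1\le R'$. Every ancient trajectory of $\Phi$ that stays within a sufficiently small distance of $\mathcal K$ comes from a solution of (1).*

By (c), eigenvalues and Floquet exponents with real part greater than $-\gamma$ agree, with multiplicities. Joint smoothness after a waiting time, as in (a), is also what one has for constant delays. Parameters can be included as variables $p$ with $p'=0$, and (5) retains that equation because $G=F\circ Z$.

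Call a map between Banach spaces *regular* if it is $C^\infty$ and each of its derivatives is bounded on bounded sets.

**Theorem 2 (global attractors).** *Let $X=Y$, and let $A$ have compact resolvent and spectrum in $\{\operatorname{Re}\lambda>0\}$. Let*
$$F(\varphi)=f\big(\varphi(-\eta_1(\varphi)),\dots,\varphi(-\eta_m(\varphi))\big),$$
*where $f:X^m\to X$ and $\eta_i:\mathcal C^0\to[0,r]$ are regular and globally Lipschitz, and $f$ is bounded. If $R$ is large enough in Theorem 1, then (1) and (5) have exactly the same bounded entire solutions. Moreover, $\Phi$ has the compact global attractor*
$$\mathcal A=\{(u(0),u^0):\ u\text{ is a bounded entire solution of (1)}\}.$$

This applies to (2) in $X=L^2(\Omega)$ when $b$ is smooth with $b,b'$ bounded, $\eta$ is regular and Lipschitz, and $B:L^2\to L^\infty$ is bounded. The smooth integral kernels of [R] give such operators $B$. The attractor of [R], which consists of the segments $u_0$, is then the image of $\mathcal A$ under the smooth map $(x,\varphi)\mapsto Z(\varphi)$. The theorem also covers the local equation $B=I$, for example with the Dirichlet Laplacian in $X=C_0(\Omega)$ and $b(0)=0$.

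Next let $A$ have compact resolvent and let $F(0)=0$. Put $L=DF(0)$. Let $E_c\subset\mathcal C^0$ be the finite-dimensional center space of $v'+Av=Lv_t$, with spectral projection $\pi$.

**Theorem 3 (center manifolds).** *For every finite $k\ge1$ there are a neighborhood $O$ of $0$ in $E_c$ and a map $W:O\to\mathcal C^\infty$, of class $C^k$ into every $\mathcal C^l$, with $W(0)=0$, $DW(0)\xi=\xi$ and $\pi W(\xi)=\xi$. The $C^k$ ordinary differential equation*
$$\xi'=\pi\,\partial_\theta W(\xi) \tag{6}$$
*has the following properties. For each solution $\xi(t)\in O$ of (6), the functions $W(\xi(t))$ are the segments of a solution of (1). Every entire solution of (1) with sufficiently small $\|u\|_1$ arises in this way.*

**Corollary 4 (periodic orbits).** *Let $X$ be Hilbert and let $A$ have compact resolvent. Let $p$ be a nonconstant Lipschitz periodic solution of (1) with $d+1$ Floquet multipliers on the unit circle, counted with algebraic multiplicity. In Theorem 1 take $k<\infty$ and $R>\|p\|_1$, and let $\omega>t_k$ be a period of $p$.*

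*Then the Poincaré map of $\Phi$ with return time near $\omega$ is $C^k$ and has a $d$-dimensional $C^k$ center manifold. Every entire solution of (1) with $\|u\|_1\le R$ that stays sufficiently near the orbit of $p$ in $H$ gives a two-sided orbit on this manifold. Every two-sided orbit sufficiently near the fixed point comes from an entire solution of (1).*

The equivalence in Theorem 1 concerns solutions with an infinite past. These include periodic orbits, invariant tori, connecting orbits and all orbits in attractors. We do not assert a conjugacy for arbitrary initial data, so there is no conflict with [KW].

## 3. Tame functionals

**Proposition 5.**

1. *Regular maps on $\mathcal C^0$ are tame.*
2. *A regular function of finitely many tame maps is tame.*
3. *If $\tau:\mathcal C^1\to[0,r]$ is tame, so is $\varphi\mapsto\varphi(-\tau(\varphi))$.*
4. *If $V:X\to\mathbb R$ is regular and $\inf V>1/r$, then the delay $\tau$ defined by $\int_{-\tau}^0V(\varphi(\theta))\,d\theta=1$ is tame.*

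*Proof.* Say that an expression multilinear in $v_1,\dots,v_j$ has *weight* $w$ if, for $\|\varphi\|_1\le R$, it is bounded by a finite sum of products
$$C_R\prod_\nu(1+\|\varphi\|_{a_\nu+1})\prod_s\|v_s\|_{i_s},\qquad \sum a_\nu+\sum i_s\le w .$$
By the interpolation inequality $\|\varphi\|_{a+1}\|\varphi\|_{b+1}\le C\|\varphi\|_1\|\varphi\|_{a+b+1}$, estimate (4) says exactly that $D^jF$ has weight $j-1$. Part 1 is clear.

Each term in the $j$-th derivative of a composition corresponds to a partition of the $j$ directions into $q$ blocks. If the inner map is tame, its $q$ derivatives have total weight $j-q$. This proves part 2.

The evaluation $(\varphi,s)\mapsto\varphi(-s)$ is $C^j$ on $\mathcal C^j\times[0,r]$. Each term of its $q$-th derivative contains just one factor $\varphi^{(q)}(-s)$ or $v^{(q-1)}(-s)$, so it has weight $q-1$. Composing with $\varphi\mapsto(\varphi,\tau(\varphi))$ gives weight $(q-1)+(j-q)=j-1$. This proves part 3.

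The function $\Psi(\varphi,s)=\int_{-s}^0V(\varphi(\theta))\,d\theta$ has the same regularity and weight bounds as the evaluation, and $\partial_s\Psi>1/r$. The implicit function theorem gives the regularity of $\tau$. Differentiating $\Psi(\varphi,\tau(\varphi))=1$ a total of $j$ times expresses $\partial_s\Psi\cdot D^j\tau$ through terms that, by induction, have weight $j-1$. ∎

For a function $z$ on $[a,b]$, put $(\mathbb Fz)(t)=F(z_t)$ for $t\in[a+r,b]$. We need the fact that derivatives of $\mathbb Fz$ are bounded linearly in the highest derivative of $z$.

**Lemma 6.** *Let $J$ be a compact interval and $O$ an open subset of a Banach space. Let $z:O\to\mathcal C^l(J)$ be smooth for every $l$, with $\|z(p)\|_1\le R_1$. Put $a(j,l)=1+\sup_p\|D^jz(p)\|_l$. Then $p\mapsto\mathbb Fz(p)$ is smooth in every $C^l$ norm. For $(j,l)\notin\{(0,0),(0,1)\}$,*
$$\|D^j\mathbb Fz\|_l\le C\,a(j,l)+C\sum\prod_s a(j_s,m_s). \tag{7}$$
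*The sum is finite. In each product, $\sum j_s=j$ and every $(j_s,m_s)$ strictly precedes $(j,l)$ in lexicographic order. Neither $C$ nor the form of the sum depends on $J$.*

*Proof.* The map $(p,t)\mapsto z(p)_t$ is smooth into every $\mathcal C^q$. So $F(z(p)_t)$ is jointly smooth in $(p,t)$. Since $t$ ranges over a compact interval, the first assertion follows.

Differentiate $j$ times in $p$ and $l'\le l$ times in $t$. If $j=l'=0$, the result is bounded by a constant. Otherwise it is a sum of terms
$$D^qF(z_t)\big[D^{j_1}\partial^{l_1}z_t,\dots,D^{j_q}\partial^{l_q}z_t\big],\qquad \sum j_s=j,\quad\sum l_s=l',\quad j_s+l_s\ge1 .$$
By (4), each term is bounded by a sum of products $C\prod_{s=0}^qa(j_s,m_s)$. Here $(j_0,m_0)=(0,i_0+1)$, $m_s=l_s+i_s$ for $s\ge1$, and $\sum i_s=q-1$. Thus
$$\sum_{s=0}^qj_s=j,\qquad \sum_{s=0}^q(j_s+m_s-1)=j+l'-1,$$
and all summands are nonnegative. Every pair $(j_s,m_s)$ therefore precedes or equals $(j,l)$. If one equals $(j,l)$, all the others equal $(0,1)$, and $a(0,1)\le1+R_1$. ∎

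## 4. The reconstruction map

Fix $R,\gamma,k$ as in Theorem 1. Put $h=r+2$ and $I_n=[-nh,0]$ for $n\ge1$.

### 4.1 An exact mollification identity

Choose a smooth $\rho\ge0$ supported in $[\frac12,1]$, with integral one and $|\rho^{(m)}|\le C^{m+1}(m!)^2$. For $0<\delta\le1$ let $\rho_\delta(s)=\delta^{-1}\rho(s/\delta)$, and define
$$P_\delta u(t)=\int\rho_\delta(s)T(s)u(t-s)\,ds,\qquad Q_\delta g(t)=\int\rho_\delta(s)\int_0^sT(a)g(t-a)\,da\,ds .$$
Both operators use only the interval $[t-1,t]$ and commute with differentiation. Hence
$$\|P_\delta u\|_l\le M\|u\|_l,\qquad \|Q_\delta g\|_l\le C\delta^{1-\alpha}\|g\|_l,$$
with constants independent of $l$, where $g$ is measured in $Y$. By (3) and Leibniz's rule, the kernel $p_\delta=\rho_\delta T$ satisfies
$$\|p_\delta^{(m)}(s)\|_{X\to X}\le(C/\delta)^{m+1}(m!)^2. \tag{8}$$

If $u'+Au=g$, averaging the variation-of-constants formula gives
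$$u=P_\delta u+Q_\delta g=P_\delta^2u+K_\delta g,\qquad K_\delta:=Q_\delta+P_\delta Q_\delta. \tag{9}$$
For a number $\kappa\in(0,1]$ to be fixed below, put
$$\delta_n=(c_0\kappa2^{-n})^{1/(1-\alpha)},\qquad P_n=P_{\delta_n},\qquad K_n=K_{\delta_n}.$$
Here $c_0\in(0,1]$ depends only on $M$ and $\alpha$, and is chosen so that
$$\|K_ng\|_l\le\kappa2^{-n}\|g\|_l\quad\text{for all }l. \tag{10}$$
We write $P,Q$ without an index for the operators with $\delta=1$.

### 4.2 The history space

For $k=\infty$ put $\mathcal B=L^2_\gamma$ and $c=0$. For finite $k$ put
$$c=\frac1{4(k+1)},\qquad \Delta=\frac{2h}{(1-\alpha)c}.$$
In that case let $\mathcal B$ consist of the $X$-valued distributions on $(-\infty,0)$ of the form
$$\varphi=\sum_{m\ge0}\partial^mf_m,\qquad f_m=0\text{ on }(-m\Delta,0),\qquad \sum_m\|f_m\|_{L^2_\gamma}^2<\infty. \tag{11}$$
The first sum is locally finite. Define $\|\varphi\|_{\mathcal B}^2$ as the infimum of the last sum over all representations.

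Thus $\mathcal B$ is the quotient of an $\ell^2$-sum by a closed subspace. It is complete, it is Hilbert if $X$ is, and it contains $L^2_\gamma$ continuously. Its norm controls the $L^2$ norm on $(-1,0)$.

Let $S_t$ translate a history to the left by $t$ and fill $(-t,0)$ with zero. This is an injective, strongly continuous semigroup on $\mathcal B$ with $\|S_t\|\le e^{-\gamma t}$. If $k<\infty$ and $t\ge j\Delta$, then
$$\partial^jS_t\varphi=\sum_m\partial^{m+j}S_tf_m$$
is again a representation (11), and it depends continuously on $t$. So for $t>(k+1)\Delta$ the semigroup is strongly $C^{k+1}$ with bounded derivatives. Consequently
$$t\mapsto S_t\text{ is }C^k\text{ in operator norm for }t>(k+1)\Delta. \tag{12}$$

For every $k$ and all fixed $l,b\ge0$, we claim that
$$\|P_n\varphi\|_{\mathcal C^l([-nh-b,0])}\le C_{l,b}^{\,n}\,2^{cn^2}\|\varphi\|_{\mathcal B}. \tag{13}$$
For $k=\infty$ this follows directly from (8). For finite $k$ we have $P_n\varphi=\sum_mp_{\delta_n}^{(m)}*f_m$, and only terms with $m\Delta\le nh+b+1$ contribute. By (8), each is bounded by
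$$(C/\delta_n)^{m+l+1}\,((m+l)!)^2\,e^{\gamma(nh+b+1)}\,\|f_m\|_{L^2_\gamma}.$$
The base-two logarithm of the coefficient is at most $cn^2/2+O(n\log(n+1))$. This proves (13).

### 4.3 A cutoff that bounds the first derivative

Let $\chi_R(x)=MR\,\chi(x/(MR))$ and
$$\Theta v(t)=\int_0^1\big[\chi_R(v(t-s))+(1-s)\chi_R(v'(t-s))\big]\,ds .$$
The map $\Theta:\mathcal C^1([a-1,b])\to\mathcal C^0([a,b])$ is smooth. It and its derivatives are bounded independently of the interval, and the bound on $D\Theta$ is also independent of $R$.

The identity $v(t)=\int_0^1[v(t-s)+(1-s)v'(t-s)]\,ds$ shows that
$$\Theta v=v\quad\text{and}\quad D\Theta(v)w=w\qquad\text{if }\|v\|_1\le MR. \tag{14}$$
For every $v$ we have
$$(\Theta v)'(t)=\chi_R(v(t))-\chi_R(v(t-1))+\chi_R(v'(t))-\int_0^1\chi_R(v'(t-s))\,ds .$$
Hence $\|\Theta v\|_1\le4MR\sup\|\chi\|$.

Define
$$y_n(\varphi)=(P_n\Theta P_n\varphi)|_{I_n},\qquad R_1=1+4M^2R\sup\|\chi\|\ \ge R.$$
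By (8), the outer $P_n$ maps $\mathcal C^0$ to $\mathcal C^l$ with norm at most $C_l^n$. Together with (13), this gives, uniformly on $\mathcal B$,
$$\|y_n\|_1\le R_1-1,\qquad \|D^jy_n\|_l\le C_{j,l}^{\,n}\,2^{cjn^2}\quad(j,l\ge0). \tag{15}$$
It is essential that $R_1$ does not depend on $\kappa$.

On the ball $\|\varphi\|_1\le R_1$, let $F_*$ be a bound for $\|F\|$ and let $L_1\ge1$ be a Lipschitz constant for $F$ with respect to $\|\cdot\|_0$. Given $\sigma>0$, we now fix
$$\kappa=\min\Big\{1,\ \frac1{F_*+L_1R_1},\ \frac\sigma{C_\gamma}\Big\},\qquad C_\gamma=\sum_{n\ge1}2^{-n(n+1)/2}e^{\gamma(nh+2)}. \tag{16}$$
In particular $\kappa L_1\le1$.

### 4.4 The recursion

**Lemma 7.** *Let $O$ be an open subset of a Banach space. Let $y_n:O\to\mathcal C^l(I_n)$ be smooth for every $l$ and satisfy (15) uniformly on $O$. Define*
$$z_{N+1,N}=0,\qquad z_{n,N}=y_n+K_n\mathbb Fz_{n+1,N}\quad\text{on }I_n\quad(1\le n\le N).$$
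*Then $z_n=\lim_{N\to\infty}z_{n,N}$ exists and is $C^k$ into every $\mathcal C^l(I_n)$. It satisfies*
$$z_n=y_n+K_n\mathbb Fz_{n+1},\qquad\|z_n\|_1\le R_1,\qquad\|D^jz_n\|_l\le \tilde C_{j,l}^{\,n}\,2^{cjn^2}\quad(j\le k). \tag{17}$$

*Proof.* The definition makes sense because $\mathbb F$ looks back a time $r$ and $K_n$ a time at most $2$.

If $z$ is smooth and $\|z\|_1\le R_1$, then $\|\mathbb Fz\|_1\le F_*+L_1R_1$. By (10), (15), (16) and downward induction, $\|z_{n,N}\|_1\le R_1$. On this ball, $K_n\mathbb F$ has Lipschitz constant $2^{-n}$ for $\|\cdot\|_0$. Therefore
$$\|z_{n,N+1}-z_{n,N}\|_0\le R_1\prod_{i=n}^N2^{-i},$$
and $z_{n,N}$ converges in $\mathcal C^0(I_n)$, uniformly on $O$.

We claim that, for all $l$ and all finite $j\le k+1$,
$$\sup_O\|D^jz_{n,N}\|_l\le \tilde C_{j,l}^{\,n}\,2^{cjn^2}\quad\text{uniformly in }N. \tag{18}$$
We use lexicographic induction on $(j,l)$. The cases $(0,0)$ and $(0,1)$ are already proved. For another pair, let $a_n$ be the left side of (18).

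By (7), (10), (15) and the induction hypothesis, there is $C_1$ such that $b_n=C_1^n2^{cjn^2}$ satisfies
$$a_n\le b_n+C2^{-n}(a_{n+1}+b_{n+1}).$$
Here we used $\sum j_s=j$ to bound the products in (7). Since $cj\le\frac14$, we have $b_{n+1}/b_n\le2C_12^{n/2}$. So $x_n=a_n/b_n$ satisfies
$$x_n\le1+C'2^{-n/2}(x_{n+1}+1),\qquad x_{N+1}=0,$$
with $C'$ independent of $n$ and $N$.

Choose $n_0$ with $C'2^{-n_0/2}\le\frac12$. Downward induction gives $x_n\le3$ for $n\ge n_0$. The remaining at most $n_0$ steps give a bound independent of $N$. This proves (18).

Interpolation in time now gives convergence in every $\mathcal C^l(I_n)$, uniformly on $O$. The Landau–Kolmogorov inequality on line segments in $O$, together with polarization, gives locally uniform convergence of the derivatives of order at most $k$. Passing to the limit proves the lemma. ∎

Apply Lemma 7 to the maps $y_n$ of §4.3 and define
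$$Z(\varphi)=z_1(\varphi)|_{[-r,0]}.$$
The restriction of $Z$ to $L^2_\gamma$ does not depend on $k$. Below we write $|g|_a=\sup_te^{-a|t|}\|g(t)\|$, with the supremum over the domain of $g$.

**Proposition 8.**

1. *For every $l$, the map $Z:\mathcal B\to\mathcal C^l$ is $C^k$ and bounded, with bounded derivatives. Also $\|Z\|_1\le R_1$. The bounds depend on $F$ only through $F_*$, $L_1$ and the constants in (4).*
2. *For $b>0$ there is a map $\tilde Z$ on $(-b,0)\times\mathcal B$ such that $\tilde Z(s,\varphi)=Z(\varphi^s)$ whenever $\varphi^s\in\mathcal B$. It is $C^k$ into every $\mathcal C^l$, with derivatives bounded on bounded sets.*
3. *Suppose that $\|u\|_1\le R$ and $u'+Au=F(u_t)+g(t)$ on $(-\infty,0]$, with $g$ continuous. Then*
$$\|Z(u^0)-u_0\|_0\le\sigma|g|_\gamma. \tag{19}$$
4. *Let $u$ be an ancient solution of (1) with $\|u\|_1\le R$. Suppose that $v'+Av=DF(u_t)v_t+g(t)$ on $(-\infty,0]$, with $g$ continuous and $|v|_\beta<\infty$ for some $\beta<\gamma$. Then*
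$$\|DZ(u^0)v^0-v_0\|_0\le\sigma|g|_\gamma. \tag{20}$$

*Proof.* Part 1 is contained in Lemma 7 and its proof.

For part 2, use $y_n(s,\varphi)=P_n\Theta[(P_n\varphi)(s+\cdot)]$. By (13), each derivative of $(s,\varphi)\mapsto(P_n\varphi)(s+\cdot)$ has $\mathcal C^1$ norm at most $C^n2^{cn^2}$ on $[-nh-2,0]$, for $\varphi$ in a ball. So (15) holds on $(-b,0)$ times that ball, and Lemma 7 applies.

For part 3, we have $\|P_nu\|_1\le MR$, so (14) gives $y_n(u^0)=P_n^2u$. Subtracting (9) from (17) yields
$$z_n-u=K_n(\mathbb Fz_{n+1}-\mathbb Fu-g).$$
Thus $d_n=\|z_n-u\|_{\mathcal C^0(I_n)}$ satisfies
$$d_n\le2^{-n}d_{n+1}+\kappa2^{-n}e^{\gamma(nh+2)}|g|_\gamma. \tag{21}$$
The $d_n$ are bounded, so iteration gives $d_1\le\kappa C_\gamma|g|_\gamma\le\sigma|g|_\gamma$. If $g=0$, the same argument gives $z_n=u|_{I_n}$ for every $n$.

For part 4, put $w_n=Dz_n(u^0)v^0$. Differentiate (17), using (14) and $z_{n+1}=u|_{I_{n+1}}$:
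$$w_n=P_n^2v+K_n\big[t\mapsto DF(u_t)(w_{n+1})_t\big].$$
Subtract (9) for $v$. Then $d_n=\|w_n-v\|_{\mathcal C^0(I_n)}$ again satisfies (21). Since $v^0\in L^2_\gamma$, (17) with $c=0$ shows that $d_n$ grows at most exponentially. Iteration gives (20). ∎

## 5. Proof of Theorem 1

Take $\sigma=1/(2L_1)$. The assertions about $Z$ and $G=F\circ Z$ follow from Proposition 8(1) and (4).

**(a)** For $U=(x,\varphi)$, equation (5) on $[0,b]$ reads
$$u(t)=T(t)x+\int_0^tT(t-s)G(u^s)\,ds,\qquad u^s=S_s\varphi+(1_{[0,\infty)}u)^s.$$
The right side defines a $C^k$ map $H\times\mathcal C^0([0,b])\to\mathcal C^0([0,b])$. Since $G$ is globally Lipschitz, it is a uniform contraction in $u$ for the norm $\sup_te^{-\lambda t}\|u(t)\|$ with $\lambda$ large. So there is a unique solution, and it is a $C^k$ function of $U$. This gives the continuous semiflow
$$\Phi_t(x,\varphi)=(0,S_t\varphi)+\big(u(t),(1_{[0,\infty)}u)^t\big), \tag{22}$$
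and every $\Phi_t$ is $C^k$.

For $t>0$, the history in (22) determines $u$ on $(0,t)$, hence $x$, and then $\varphi$. So $\Phi_t$ is injective.

Suppose that $A$ has compact resolvent. For $U$ in a bounded set, the solutions are bounded on $[0,t]$. By compactness of $T$ and the Arzelà–Ascoli theorem, they are precompact in $\mathcal C^0([\epsilon,t])$ for each $\epsilon>0$. So the second term of (22) is a compact map. Both arguments apply equally to the variational equation, and hence to $D\Phi_t(U)$.

Now let $k<\infty$. The forcing
$$g(t,U)=G(u^t)=F\big(\tilde Z(t-b,u^b)\big)$$
is jointly $C^k$ for $0<t<b$, by Proposition 8(2). Since $u=Pu+Qg$ for $t>1$, the value $u(t)$ is jointly $C^k$ in $(t,U)$ for $t>1$.

Choose a smooth $\zeta$ that is zero on $(-\infty,2]$ and one on $[3,\infty)$. For $t>3$,
$$u^t=S_{t-3}\big[((1-\zeta)u)^3\big]+(\zeta u)^t,$$
where the superscript $3$ denotes the history at time $3$. The last term is jointly $C^k$, and the bracket is $C^k$ in $U$. By (12), $\Phi$ is jointly $C^k$ for $t>t_k:=3+(k+1)\Delta$.

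**(b)** If $u$ solves (1), apply (19) with $g=0$ to its translates. This gives $Z(u^t)=u_t$, so $u$ solves (5).

Conversely, suppose that $u$ solves (5). The function $g(t)=G(u^t)-F(u_t)$ is bounded and continuous. By (19),
$$\|g(t)\|\le L_1\|Z(u^t)-u_t\|_0\le\tfrac12\|g\|_0\qquad(t\le0).$$
Hence $g=0$.

**(c)** If $v$ solves the variational equation of (1), then (20) gives $DZ(u^t)v^t=v_t$. So $v$ solves the variational equation of (5).

Conversely, suppose that $v$ solves the latter, and put
$$g(t)=DF(u_t)\big(DZ(u^t)v^t-v_t\big).$$
Then $v'+Av=DF(u_t)v_t+g$ and $|g|_\gamma<\infty$. Applying (20) to translates gives $\|g(t)\|\le\frac12e^{\gamma|t|}|g|_\gamma$. Hence $g=0$.

**(d)** An ancient trajectory within distance $\epsilon\le1$ of $\mathcal K$ has the form $(u(t),u^t)$ with $\|u\|_0\le R'+1$. By Proposition 8(2), $g(t)=G(u^t)$ has a $C^2$ bound independent of the trajectory and of $\epsilon$. So does $u=Pu+Qg$. By (b), the solutions defining $\mathcal K$ obey the same bound.

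On every interval $[t-1,t]$, the function $u$ is within $C\epsilon$ in $L^2$ of a translate of one of those solutions. By interpolation, the $C^1$ distance tends to zero with $\epsilon$, uniformly in $t$. Thus $\|u\|_1\le R$ for small $\epsilon$, and (b) applies. ∎

## 6. Proof of Theorem 2

The functional $F$ is tame by Proposition 5. We show that, for large $R$, every bounded entire solution of either equation satisfies $\|u\|_1\le R$. In this section, constants are independent of $R$.

We have $R_1=O(R)$, and we may take $F_*=\sup\|f\|$ and $L_1=O(R)$. By (16), $\kappa^{-1}=O(R^2)$. On $L^2_\gamma$, estimate (8) gives $\|Dy_n\|_0\le C\delta_n^{-2}e^{\gamma nh}$. By (17),
$$\|Dz_n\|_0\le\|Dy_n\|_0+2^{-n}\|Dz_{n+1}\|_0.$$
Iteration gives $\|DZ\|_0\le C\kappa^{-2}$. So $G$ has Lipschitz constant $O(R^5)$ on $L^2_\gamma$.

Let $u$ be a bounded entire solution of (1) or (5), and let $g$ be its right-hand side. Then
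$$\|g\|_0\le F_*,\qquad u(t)=\int_0^\infty T(s)g(t-s)\,ds.$$
The standard estimates for exponentially decaying analytic semigroups give $\|u\|_0\le C$ and $\|u(t)-u(t-s)\|\le Cs^{1/2}$.

For (1), the formula for $F$ now shows that $g$ is $\frac14$-Hölder with constant $C$. For (5), $g$ is $\frac12$-Hölder with constant $CR^5$. In both cases,
$$\|g(t)-g(t-s)\|\le C\min(1,R^5s^{1/4}).$$
Since $g$ is Hölder, $u$ is $C^1$ [He, §3.2], and
$$u'(t)=\int_0^\infty AT(s)\,[g(t)-g(t-s)]\,ds.$$
For some $\nu>0$ we obtain
$$\|u'(t)\|\le C\int_0^\infty s^{-1}e^{-\nu s}\min(1,R^5s^{1/4})\,ds\le C(1+\log R).$$
Thus $\|u\|_1\le R$ for large $R$. By Theorem 1(b), the two equations have the same bounded entire solutions.

Since $G$ is bounded and $T(t)$ and $S_t$ decay exponentially, $\Phi$ has a ball that absorbs all bounded sets. By Theorem 1(a), $\Phi$ is asymptotically compact. It therefore has a compact global attractor, which is the union of its bounded entire trajectories [Ha]. This union is $\mathcal A$. ∎

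## 7. Center manifolds

Orbits on a local center manifold can leave the neighborhood in backward time, so Theorem 1(b) does not apply to them directly. We first modify the equation so that their pasts stay bounded.

### Proof of Theorem 3

**Step 1: linear theory.** The solution semigroup $\mathcal T$ of $v'+Av=Lv_t$ on $\mathcal C^0$ is compact for $t>r$ [TW]. Choose $a_0>0$ such that no eigenvalue satisfies $0<|\operatorname{Re}\lambda|\le a_0$. For $\xi\in E_c$, let $\hat\xi$ be the entire solution of polynomial growth with $\hat\xi_0=\xi$.

Let $BC_b$ denote the continuous functions on $\mathbb R$ with $|u|_b<\infty$. For $0<b\le a_0$ and $Y$-valued $g\in BC_b$, the solutions in $BC_b$ of $v'+Av=Lv_t+g$ are exactly
$$v=\hat\xi+\mathcal Gg,\qquad \xi=\pi v_0\in E_c.$$
The linear operator $\mathcal G$ does not depend on $b$, and its norm is bounded locally uniformly in $b$.

To verify these standard facts, write $v_{n+1}=\mathcal T(1)v_n+\tilde g_n$ at integer times, where $\|\tilde g_n\|_0\le C\sup_{[n,n+1]}\|g\|$. Then sum the stable component from $-\infty$, the unstable component from $+\infty$, and the center component from $0$. The same argument shows that an equation without imaginary eigenvalues has, for bounded $g$, an entire solution bounded by $C\|g\|_0$.

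Put $a=a_0/(k+2)$ and $\gamma=2a_0$. For $0<\mu\le a$ define
$$L_\mu\varphi=\mu\varphi(0)+L(e^{-\mu\,\cdot}\varphi),\qquad F_\mu(\varphi)=L_\mu\varphi+(L-L_\mu)(\chi\circ\varphi).$$
A function $v$ solves the $L$-equation exactly when $e^{\mu t}v$ solves the $L_\mu$-equation. So the latter has no imaginary eigenvalues.

The map $F_\mu$ is smooth on $\mathcal C^0$, with bounded derivatives of all positive orders. It equals $L$ on the unit ball. Moreover, $F_\mu-L_\mu$ is bounded and $\operatorname{Lip}(F_\mu-L)=O(\mu)$.

**Step 2: a smooth auxiliary problem.** Let $G_0:L^2_\gamma\to Y$ be any smooth map with bounded derivatives such that
$$G_0(0)=0,\qquad DG_0(0)=0,\qquad \sup\|G_0\|+\operatorname{Lip}G_0\le\epsilon_0\le1. \tag{23}$$
Consider
$$u'+Au=F_\mu(u_t)+G_0(u^t), \tag{24}$$
and put $\mathcal N(u)(t)=(F_\mu-L)(u_t)+G_0(u^t)$.

For $b\in[a,a_0]$ we have $\|u_t\|_0+\|u^t\|_{L^2_\gamma}\le Ce^{b|t|}|u|_b$. Fix $\mu$ and $\epsilon_0$ so small that $\|\mathcal G\|\operatorname{Lip}\mathcal N\le\frac12$ on all these spaces $BC_b$. Then
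$$w=\hat\xi+\mathcal G\mathcal N(w)$$
has a unique solution $w(\xi)\in BC_a$. It is the unique solution of (24) in $BC_a$ with $\pi w_0=\xi$, and $|w(\xi)|_a\le C\|\xi\|$.

We show that $w:E_c\to BC_{a_0}$ is $C^k$, using the following observation. Suppose that a family of functions in $BC_a$ is $C^{k+1}$ in $\xi$ in the supremum norm of each compact time interval. Suppose also that its $j$-th derivative is bounded in $|\cdot|_{ja}$ for $1\le j\le k+1$. Then the family is $C^{k+1}$ into $BC_{a_0}$, because $(k+1)a<a_0$ makes the tails uniformly small.

Let $w^{(0)}=0$ and $w^{(N+1)}=\hat\xi+\mathcal G\mathcal N(w^{(N)})$. By the chain rule, the observation applies inductively to $\mathcal N(w^{(N)})$. So each iterate is $C^{k+1}$ into $BC_{a_0}$. For $1\le j\le k+1$, the chain rule also gives
$$|D^jw^{(N+1)}|_{ja}\le\tfrac12|D^jw^{(N)}|_{ja}+q_j\big(|Dw^{(N)}|_a,\dots,|D^{j-1}w^{(N)}|_{(j-1)a}\big),$$
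where the polynomial $q_j$ does not depend on $N$ or $\xi$. By induction on $j$, these derivatives are bounded uniformly in $N$ and $\xi$.

The iterates converge locally uniformly in $\xi$. Interpolation, as in Lemma 7, shows that $w$ is $C^k$. Since $\mathcal N$ vanishes to second order at zero, $w(0)=0$ and $Dw(0)\xi=\hat\xi$.

**Step 3: bounded pasts.** We claim that there is $R\ge1$, *independent of $G_0$*, such that
$$\big\|w(\xi)|_{(-\infty,0]}\big\|_1\le R\qquad\text{for }\|\xi\|\le1. \tag{25}$$

The function $u=w(\xi)$ solves the $L_\mu$-equation with forcing $(F_\mu-L_\mu)(u_t)+G_0(u^t)$, which is uniformly bounded. Let $\bar u$ be a uniformly bounded entire solution with the same forcing. Then $e^{-\mu t}(u-\bar u)$ solves the homogeneous $L$-equation and lies in $BC_{a+\mu}$. So it equals $\hat\xi^*$ for some $\xi^*\in E_c$.

Evaluation on $[-r,0]$ bounds $\xi^*$ uniformly. Therefore $u=\bar u+e^{\mu t}\hat\xi^*$ is uniformly bounded on $(-\infty,0]$.

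Now put $m(s)=\sup_{t\le0}\|u(t)-u(t-s)\|$. The corresponding increments of the right side of (24) are at most $\Lambda m(s)$, with $\Lambda$ independent of $G_0$. By (8) and the first identity in (9),
$$m(s)\le C_\delta s+C\delta^{1-\alpha}\Lambda\,m(s).$$
Choosing $\delta$ small proves (25).

**Step 4: return to the original equation.** For $0<\epsilon\le1$ set
$$N_\epsilon(\varphi)=\epsilon^{-1}F(\epsilon\varphi)-L\varphi,\qquad F^\epsilon=F_\mu+N_\epsilon .$$
These maps vanish at zero and are tame, with constants independent of $\epsilon$. By (4) with $j=2$, both $N_\epsilon$ and its derivative are $O(\epsilon)$ on bounded subsets of $\mathcal C^2$.

Take $R$ from (25), and let $R_1$ be as in §4.3. Let $L_2\ge1$ be a common $\|\cdot\|_0$-Lipschitz constant of the maps $N_\epsilon$ on $\{\|\varphi\|_1\le R_1\}$. Let $Z_\epsilon$ be the $C^\infty$ map on $L^2_\gamma$ given by Proposition 8 for $F^\epsilon$, with $\sigma=1/(2L_2)$. Its bounds are uniform in $\epsilon$, and $Z_\epsilon(0)=0$ by (19). Hence
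$$G_0=N_\epsilon\circ Z_\epsilon$$
satisfies (23) for small $\epsilon$. Fix such an $\epsilon$.

For $\|\xi\|\le1$, the function $u=w(\xi)$ satisfies, on $(-\infty,0]$,
$$u'+Au=F^\epsilon(u_t)+g(t),\qquad g(t)=N_\epsilon(Z_\epsilon(u^t))-N_\epsilon(u_t).$$
By (25) and (19), $g$ is bounded and $\|g\|_0\le\frac12\|g\|_0$. So $g=0$, and $u_t=Z_\epsilon(u^t)$ for $t\le0$. It follows that
$$W_1(\xi):=w(\xi)_0=Z_\epsilon\big(w(\xi)^0\big)$$
is $C^k$ into every $\mathcal C^l$ on the open unit ball of $E_c$.

Put $\xi(t)=\pi u_t$. By uniqueness, $u(t+\cdot)=w(\xi(t))$. So as long as $\|\xi(t)\|<1$, the function $u$ is smooth and solves the $F^\epsilon$-equation, and
$$u_t=W_1(\xi(t)),\qquad \xi'=\pi\,\partial_\theta W_1(\xi).$$
This ordinary differential equation has unique solutions, so all its solutions in the ball arise in this way.

Restrict to a neighborhood of zero on which $\|W_1\|_0<1$. There $F^\epsilon(u_t)=\epsilon^{-1}F(\epsilon u_t)$, so $\epsilon u$ solves (1). Hence $W(\xi)=\epsilon W_1(\xi/\epsilon)$ has the stated regularity, tangency and invariance properties.

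Finally, let $u$ be an entire solution of (1) with $\|u\|_1\le\epsilon$. Then $v=u/\epsilon$ solves the $F^\epsilon$-equation and $\|v\|_1\le R$. By (19), $Z_\epsilon(v^t)=v_t$, so $v$ is a bounded solution of (24). Thus $v=w(\pi v_0)$. If $\|u\|_1$ is small enough, then $\pi u_t\in O$ and $u_t=W(\pi u_t)$ for all $t$. ∎

### Proof of Corollary 4

Let $U_0=(p(0),p^0)$. By Theorem 1(a), $\Phi$ is jointly $C^k$ near $(\omega,U_0)$. The implicit function theorem gives a $C^k$ return map on a hyperplane transverse to the orbit.

The essential spectral radius of $D\Phi_\omega(U_0)$ is at most $e^{-\gamma\omega}$. Let $|\lambda|>e^{-\gamma\omega}$. For either equation, the generalized eigenspace of the monodromy operator at $\lambda$ is identified with the ancient variational solutions annihilated by a power of $v\mapsto v-\lambda v(\cdot-\omega)$. These solutions have growth $O(e^{\beta|t|})$ for some $\beta<\gamma$. By Theorem 1(c), the two eigenspaces coincide.

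Passing to the return map removes one copy of the multiplier $1$. Its center space therefore has dimension $d$, and the rest of its spectrum is bounded away from the unit circle. The center manifold theorem for $C^k$ maps of a Hilbert space gives a $d$-dimensional, locally invariant $C^k$ manifold containing all two-sided orbits that stay near the fixed point. Parts (b) and (d) of Theorem 1 give the two assertions about entire solutions. ∎

## References

[BBCCL] J. B. van den Berg, M. Breden, M. Cadiot, K. E. M. Church, J.-P. Lessard, *Computer-assisted proofs of periodic solutions of state-dependent delay equations beyond perturbative regimes*, arXiv:2610.36216.

[CR] I. Chueshov, A. Rezounenko, *Finite-dimensional global attractors for parabolic nonlinear equations with state-dependent delay*, Commun. Pure Appl. Anal. 14 (2015); arXiv:1412.4293.

[D] L. DiPaulo, *Global straightening of solution manifolds for state-dependent delay equations*, arXiv:2611.01482.

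[FJKT] C. Foias, M. S. Jolly, R. Kravchenko, E. S. Titi, *A determining form for the two-dimensional Navier–Stokes equations: the Fourier modes case*, J. Math. Phys. 53 (2012); arXiv:1208.5134.

[Ha] J. K. Hale, *Asymptotic Behavior of Dissipative Systems*, Amer. Math. Soc., 1988.

[He] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[HKWW] F. Hartung, T. Krisztin, H.-O. Walther, J. Wu, *Functional differential equations with state-dependent delays: theory and applications*, Handbook of Differential Equations: Ordinary Differential Equations, vol. 3, Elsevier, 2006, 435–545.

[K1] T. Krisztin, *A local unstable manifold for differential equations with state-dependent delay*, Discrete Contin. Dyn. Syst. 9 (2003).

[K2] T. Krisztin, *$C^1$-smoothness of center manifolds for differential equations with state-dependent delay*, Fields Inst. Commun. 48 (2006).

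[KKZ] V. Kalantarov, A. Kostianko, S. Zelik, *Determining functionals and finite-dimensional reduction for dissipative PDEs revisited*, arXiv:2111.04125.

[KR] T. Krisztin, A. Rezounenko, *Parabolic partial differential equations with discrete state-dependent delay: classical solutions and solution manifold*, J. Differential Equations 260 (2016); arXiv:1412.0219.

[KW] T. Krisztin, H.-O. Walther, *Smoothness issues in differential equations with state-dependent delay*, Rend. Istit. Mat. Univ. Trieste 49 (2017).

[R] A. V. Rezounenko, *Non-linear partial differential equations with discrete state-dependent delays in a metric space*, Nonlinear Anal. 73 (2010); arXiv preprint, April 2009.

[S1] J. Sieber, *Finding periodic orbits in state-dependent delay differential equations as roots of algebraic equations*, Discrete Contin. Dyn. Syst. 32 (2012).

[S2] J. Sieber, *Local bifurcations in differential equations with state-dependent delay*, Chaos 27 (2017); arXiv:1705.07550.

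[St] E. Stumpf, *A note on local center manifolds for differential equations with state-dependent delay*, arXiv:1503.08811.

[TW] C. C. Travis, G. F. Webb, *Existence, stability, and compactness in the $\alpha$-norm for partial functional differential equations*, Trans. Amer. Math. Soc. 240 (1978).

[VG] A. Vanderbauwhede, S. A. van Gils, *Center manifolds and contractions on a scale of Banach spaces*, J. Funct. Anal. 72 (1987).

[W] H.-O. Walther, *The solution manifold and $C^1$-smoothness for differential equations with state-dependent delay*, J. Differential Equations 195 (2003), 46–65.
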